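# Distorted black holes: laws for the absorbed mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much mass a Schwarzschild black hole of mass $M_0$ takes from gravitational waves prescribed on an outgoing null cone, in the nonlinear vacuum theory. Simulations have described this mass by a power of the amplitude with exponent between 2.05 and 2.19, or by a universal nonextensive law. We enclose it between the area of a trapped surface and a Bondi mass. For weak axisymmetric waves the two bounds meet: the exponent is exactly 2, and the coefficient is an explicit integral of the data. A closed-form inequality shows that this coefficient never vanishes. Among waves of multipole order $\ell$ confined within a radius $R$, the least absorbed fraction has the exact order $(M_0/R)^{2\ell+2}$. For narrow pulses we obtain explicit bounds at every amplitude, assuming that the end state is a black hole. For nearly isotropic pulses these reduce to an exponential saturation law, which is incompatible with a universal nonextensive law.

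## I. Introduction

A black hole surrounded by gravitational waves swallows some of them and lets the rest escape. Such distorted black holes model the end of a merger and have long served as a testing ground for numerical relativity. The simplest question about them is how the final mass depends on the initial waves.

The early evolutions used Cauchy data containing Brill waves [3]. The characteristic formulation of Bondi and Sachs [4] was later applied with ingoing cones [5]. De Oliveira [1,2] used outgoing cones and fitted the absorbed mass, as a function of the amplitude $\epsilon$, by

$$
K_0\,\epsilon^{\nu}\qquad\text{and}\qquad K_0\left[1-(1-\alpha\epsilon^{\nu})^{\mu}\right]. \tag{1}
$$

He found $2.05\lesssim\nu\lesssim2.19$ for the first form, and gave a power-counting argument for $\nu\approx2$. For the second he proposed the universal values $\alpha\approx0.1408$, $\nu\approx2.0517$, $\mu\approx1.0134$. Other simulations find an incident energy quadratic in the amplitude [6], and a nearly constant ratio of absorbed to radiated energy [7].

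On the analytical side, perturbation theory assigns an energy flux to the horizon [8] and provides conservation laws for it [9]. The nonlinear stability theorems for Schwarzschild [10,11] and for subextremal Kerr [12] show that a final mass exists and is close to the initial one. As far as we know, they neither evaluate the difference nor bound it from below. At large amplitude, short pulses create trapped surfaces. The resulting mass is known for isotropic collapse [13], and anisotropic collapse is governed by an elliptic equation [14].

Here we derive laws for the absorbed mass without simulations. Theorem 1 gives the exact small-amplitude law of the nonlinear problem. Theorem 2 bounds the absorbed fraction from below, with the optimal power of the size of the data. Theorem 3 treats narrow pulses of any amplitude and angular profile. The chain of inequalities behind Theorems 1 and 3 is Penrose's [15]. We show that its two ends can be computed and made to meet. Theorem 2 adapts to null cones an idea used by Visser for transmission coefficients at fixed frequency [16].

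Section II sets up the field equations, and Section III describes the method and the results we quote. Section IV contains the three theorems, and Section V discusses their limits. Two appendices hold the longer calculations.

## II. The field equations

We use the Bondi–Sachs metric [4], with no symmetry assumed:

$$
ds^2=-\frac Vr e^{2\beta}du^2-2e^{2\beta}du\,dr+r^2h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu). \tag{2}
$$

Here $\det h=\det q$, where $q_{AB}$ is the unit sphere metric. The derivative $D_A$, the Gauss curvature $\mathcal K$ and the norm $|\cdot|$ refer to $h_{AB}$. We write $\Delta$ for the Laplacian of $q_{AB}$, $\langle\cdot\rangle$ for the average over the sphere, and $f=1-2M_0/r$. The metric of Ref. [1] is the polarized case $h=e^{2\gamma}d\theta^2+e^{-2\gamma}\sin^2\theta\,d\varphi^2$.

Define

$$
Q_A=r^4e^{-2\beta}h_{AB}U^B_{,r},\qquad \zeta_A=D_A\beta+\frac{Q_A}{2r^2},\qquad P=V-r^2D_AU^A .
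$$

The hypersurface equations (Appendix A) become

$$
\beta_{,r}=\frac r{16}\,|h_{,r}|^2, \tag{3}
$$

$$
(r^2\zeta_A)_{,r}=2r^2D_A\beta_{,r}-\frac{r^2}{2}D^B(h_{AB,r}), \tag{4}
$$

$$
P_{,r}=e^{2\beta}\left(\mathcal K-D^A\zeta_A-|\zeta|^2\right). \tag{5}
$$

The inner boundary is the undisturbed Schwarzschild past horizon (compare Ref. [17]):

$$
h_{AB}=q_{AB},\qquad \beta=U^A=Q_A=V=0\qquad\text{at } r=2M_0. \tag{6}
$$

Reference [1] also asks that $\beta\to0$ at infinity. By Eq. (3), both conditions can hold only when there are no waves. We keep (6), and pass to an inertial frame at null infinity $\mathcal I^+$ when computing masses.

The function $\tau=-e^{-u/4M_0}$ is an affine parameter on the past horizon, which we continue to all $\tau\ge-1$. Bondi coordinates degenerate at the future horizon $\tau=0$. There we replace $r$ by an affine parameter $\lambda\ge0$ on the outgoing rays, normalized so that the Schwarzschild metric takes Israel's form

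$$
ds^2=\frac{16M_0^2\lambda^2}{1-\tau\lambda}\,d\tau^2-16M_0^2\,d\tau\,d\lambda+r^2q_{AB}dx^Adx^B,\qquad r=2M_0(1-\tau\lambda). \tag{7}
$$

The free data are $h_{AB}$ on the cone $u=0$. We take them smooth in $(\epsilon,1/r,x^A)$, equal to $q_{AB}$ for $\epsilon=0$ and for $r=2M_0$, and with $h-q=O(r^{-3})$. We write $h=q+\epsilon h^{(1)}+O(\epsilon^2)$. The Gaussian family (26) of Ref. [1] is of this kind. Its other two families do not vanish at the horizon and are not covered.

The Hawking mass of a sphere of constant $u$ and $r$ is $\frac12(r-\langle e^{-2\beta}P\rangle)$. On the initial cone these spheres become round at infinity, so this mass tends to the Bondi mass. Put $b=\beta-\beta|_{r=\infty}$. Since $b=O(r^{-6})$ and $P=O(r)$, we may replace $e^{-2\beta}$ by its limit. Equation (5) then gives, at any amplitude,

$$
M_B(0)=M_0+\frac12\int_{2M_0}^\infty\Big\langle 1-e^{2b}\big(\mathcal K-D^A\zeta_A-|\zeta|^2\big)\Big\rangle\,dr. \tag{8}
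$$

A related formula in affine gauge is given in Ref. [18].

In an inertial frame, where $h_{AB}=q_{AB}+c_{AB}/r+\dots$, the news is $N_{AB}=c_{AB,u}$ and

$$
\frac{dM_B}{du}=-\frac18\langle N_{AB}N^{AB}\rangle. \tag{9}
$$

We always use the frame fixed by the initial cut.

## III. The analytical method

We say that a solution *settles* to a black hole of mass $M_f$ if it has three properties:

1. The initial cone lies outside the black hole, and trapped surfaces lie inside it.
2. Compact sections of the event horizon have area at most $16\pi M_f^2$.
3. The Bondi mass on every cut of $\mathcal I^+$ is at least $M_f$.

These are the standard consequences of a complete $\mathcal I^+$ and a Kerr end state, through causality theory, the area theorem [19] and Eq. (9). The absorbed mass is $M_{\rm abs}=M_f-M_0$.

**Lemma.** *Suppose that the solution settles. Let $\mathcal N$ be a smooth ingoing null hypersurface of negative expansion that starts on the initial cone and contains a trapped section $S$. Then, for every cut $u$,*

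$$
\sqrt{|S|/16\pi}\;\le\;M_f\;\le\;M_B(u). \tag{10}
$$

*Proof.* Each generator of $\mathcal N$ starts outside the black hole and is inside it at $S$. Hence $\mathcal N$ meets the event horizon in a section to the past of $S$. The area element decreases along the generators, so this section has area at least $|S|$. Properties 2 and 3 give (10). ∎

We use three results from the literature on the nonlinear equations.

**(a) Finite-time dependence on the data.** Fix $u_1$ and $\Lambda$. For small $|\epsilon|$, the solution exists in a fixed neighborhood of $\{-1\le\tau\le0,\ 0\le\lambda\le\Lambda\}$ and is smooth there in $(\epsilon,\tau,\lambda,x^A)$. It also exists for $0\le u\le u_1$ up to $\mathcal I^+$, with $h_{AB},\beta,U^A,V/r^2$ smooth in $(\epsilon,u,1/r,x^A)$.

This is characteristic local existence [20], together with Cauchy stability and smooth dependence on parameters for symmetric hyperbolic systems. Near $\mathcal I^+$ one uses the conformal field equations. They apply because $h-q=O(r^{-3})$ satisfies the no-logarithm condition [21].

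**(b) Stability.** Consider axisymmetric characteristic data with zero Komar angular momentum, sufficiently close to Schwarzschild data. Their development has a complete $\mathcal I^+$ and a regular, future complete event horizon, and it tends to a Schwarzschild solution along both (Ref. [11], Theorem I.3.1 and Corollary III.3.1).

In our problem, (a) provides such data on the initial cone and on an ingoing hypersurface issuing from it. The angular momentum vanishes by (6). Thus *weak axisymmetric waves settle*.

**(c) Thin slabs.** Take fixed smooth data on a compact ingoing null hypersurface $\mathcal N_0$. On an outgoing hypersurface of affine length $O(\delta)$, take a shear that is $O(\delta^{-1/2})$ together with its angular derivatives. Luk and Rodnianski [22] prove that, for small $\delta$, the solution exists throughout the slab in double null coordinates. No smallness of the constants is required. The connection coefficients, the Gauss curvature and their angular derivatives are bounded in $L^2$ along the short direction, uniformly in $\delta$.

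The sphere metric, the lapse, the torsion and the ingoing connection coefficients obey transport equations across the slab with these quantities as sources. By the Cauchy–Schwarz inequality, their values on the last ingoing hypersurface $\mathcal N_\delta$ differ from those on $\mathcal N_0$ by $O(\delta^{1/2})$. The same holds for their angular derivatives.

We also need the linearized equations. For a real spherical harmonic $Y$ with $\ell\ge2$ and $\langle Y^2\rangle=1$, let $Z_A$ be $D_AY$ (even parity) or its rotation by a right angle (odd parity). Let $Z_{AB}$ be the symmetric trace-free part of $D_AZ_B$, all on the unit sphere. With $L=\ell(\ell+1)$ and $n=L-2$,

$$
D^BZ_{AB}=-\tfrac n2Z_A,\qquad \langle|Z_A|^2\rangle=L,\qquad \langle|Z_{AB}|^2\rangle=\tfrac12Ln .
$$

Expand $h^{(1)}_{AB}=\sum4g(u,r)Z_{AB}$, where sums run over all modes, and define

$$
\psi(u,r)=\frac{\sqrt{Ln}}{r}\int_{2M_0}^r r'^2\,g_{,r}(u,r')\,dr'. \tag{11}
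$$

Appendix A shows that, for both parities, $\psi$ obeys the Regge–Wheeler equation

$$
2\psi_{,ur}=(f\psi_{,r})_{,r}-W\psi,\qquad W=\frac L{r^2}-\frac{6M_0}{r^3}>0. \tag{12}
$$

By Raychaudhuri's equation, $r=2M_0(1-\tau\lambda)+O(\epsilon^2)$. So $g$ is the same function in the two charts, and $\psi$ is smooth in $(\tau,\lambda)$ across $\tau=0$. It vanishes at $\lambda=0$.

Let $r_*$ be the tortoise coordinate, $v=u+2r_*$, and $\psi_\infty=\psi|_{r=\infty}$. Define

$$
E_\ell=\frac12\int_{u=0}\big(f\psi_{,r}^2+W\psi^2\big)dr,\qquad K_\ell=\int_{\tau=0}\psi_{,v}^2\,dv ,
$$

where the subscript $\ell$ stands for all the labels of a mode. For smooth data with $\int r^2\psi_{,r}^2dr<\infty$, such as ours, the Regge–Wheeler energy is conserved and none of it remains at timelike infinity [23]. With a dot denoting $d/du$, this reads

$$
E_\ell=K_\ell+\int_0^\infty\dot\psi_\infty^2\,du. \tag{13}
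$$

We put $E=\sum E_\ell$ and $K=\sum K_\ell$.

## IV. Results

### A. Behavior of the Bondi mass

In Eq. (8) we have $\langle\mathcal K\rangle=1$ and $\langle D^A\zeta_A\rangle=0$. The integrand is therefore

$$
\big\langle(1-e^{2b})(\mathcal K-D^A\zeta_A)+e^{2b}|\zeta|^2\big\rangle .
$$

By Eqs. (3) and (4), $b=O(\epsilon^2r^{-6})$ and $\zeta=O(\epsilon r^{-2})$. So the integrand equals $\langle-2b+|\zeta|^2\rangle+O(\epsilon^3r^{-4})$. Moreover $\int(-2b)\,dr=\frac18\int r^2f|h_{,r}|^2dr$. Inserting the mode expansion, we obtain

$$
M_B(0)-M_0=\frac{\epsilon^2}2\sum\int\frac{f\,[(r\psi)_{,r}]^2+n\psi^2}{r^2}\,dr+O(\epsilon^3)=E\epsilon^2+O(\epsilon^3). \tag{14}
$$

The last step is an integration by parts.

Now fix $u_1$. By (a), the news on $0\le u\le u_1$ is $\epsilon N^{(1)}_{AB}+O(\epsilon^2)$. Equation (9) gives

$$
M_B(u_1)=M_0+\epsilon^2\Big(E-\frac18\int_0^{u_1}\langle|N^{(1)}|^2\rangle\,du\Big)+O(\epsilon^3).
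$$

Appendix A shows that $\frac18\int_0^\infty\langle|N^{(1)}|^2\rangle du=\sum\int_0^\infty\dot\psi_\infty^2du$. With Eq. (13), we conclude that

$$
\lim_{u_1\to\infty}\;\lim_{\epsilon\to0}\;\frac{M_B(u_1)-M_0}{\epsilon^2}=K. \tag{15}
$$

### B. Trapped surfaces

Consider the outgoing null hypersurface issuing from a section $\tau=t\,w(x^A)$ of the past horizon, where $w$ is smooth and $t$ is small. Every such section has area $16\pi M_0^2$.

In the metric (7), the generator at the section is $\partial_\lambda+2tD^Aw\,\partial_A+O(t^2)$. Its expansion is $2t(\Delta-1)w+O(t^2)$. At $t=0$ the initial expansion vanishes for every $\epsilon$, because $\partial_\lambda r=-2M_0\tau$ on the past horizon.

Set $t=\epsilon^2$ and fix $\Lambda\ge1$. By (a), the expansion $\Theta$ and the shear $\sigma$ satisfy

$$
\Theta(0)=2\epsilon^2(\Delta-1)w+O(\epsilon^3),\qquad |\sigma|^2=\epsilon^2\Sigma+O(\epsilon^3)
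$$

on the affine interval $[0,\Lambda]$, where $\Sigma=\frac14|\partial_\lambda h^{(1)}|^2$ is evaluated at $\tau=0$.

The operator $\Delta-1$ is invertible. Given $\eta>0$, we can therefore choose $w$ so that $2(\Delta-1)w=\int_0^\Lambda\Sigma\,d\lambda-\eta$. Raychaudhuri's equation $\Theta_{,\lambda}=-\frac12\Theta^2-|\sigma|^2$ then yields

$$
\Theta(\lambda)=\epsilon^2\Big(\int_\lambda^\Lambda\Sigma\,d\lambda'-\eta\Big)+O(\epsilon^3). \tag{16}
$$

The section $S$ at $\lambda=\Lambda$ thus has negative outgoing expansion everywhere, including directions in which the shear vanishes.

Between $S$ and the initial cone, the ingoing null hypersurface through $S$ is a small perturbation of a compact piece of an ingoing Schwarzschild cone. It is therefore smooth and has negative expansion. Hence $S$ is trapped and the Lemma applies to it.

Its area is $16\pi M_0^2\langle\exp\int_0^\Lambda\Theta\,d\lambda\rangle$, so

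$$
\sqrt{|S|/16\pi}=M_0+\frac{M_0\epsilon^2}{2}\Big(\int_0^\Lambda\lambda\langle\Sigma\rangle\,d\lambda-\eta\Lambda\Big)+O(\epsilon^3). \tag{17}
$$

On $\tau=0$, Eq. (11) gives $\psi_{,\lambda}=2M_0\sqrt{Ln}\,g_{,\lambda}$, and $v=4M_0\ln\lambda+{\rm const}$. Consequently

$$
\frac{M_0}2\int_0^\infty\lambda\langle\Sigma\rangle\,d\lambda=\sum\frac1{4M_0}\int_0^\infty\lambda\,\psi_{,\lambda}^2\,d\lambda=K .
$$

### C. Scaling relation for weak waves

**Theorem 1.** *Let $h^{(1)}\neq0$. If the data are axisymmetric, or more generally if the solutions settle for small $\epsilon$, then*

$$
M_{\rm abs}=K\epsilon^2+o(\epsilon^2),\qquad 0<K\le E. \tag{18}
$$

*The contribution of each mode is*

$$
K_\ell=\frac1{2\pi}\int_{-\infty}^\infty|T(i\omega)|^2\left|\int_{2M_0}^\infty e^{-2i\omega r_*}j_{i\omega}\,\psi_{,r}(0,r)\,dr\right|^2d\omega, \tag{19}
$$

*where the Jost function $j_s$ and the transmission amplitude $T(s)$ are defined in Appendix B.*

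*Proof.* The upper bound in (10) and Eq. (15) give $\limsup M_{\rm abs}/\epsilon^2\le K$.

For the lower bound, insert (17) in (10). Let $\epsilon\to0$, then $\eta\to0$, then $\Lambda\to\infty$. This gives $\liminf M_{\rm abs}/\epsilon^2\ge K$.

Equation (13) gives $K\le E$. Positivity follows from Theorem 2 below, and (19) is derived in Appendix B. ∎

Reference [1] measures the Bondi mass on the last cut reached by the integration. The same law holds for that quantity whenever the cut recedes to the infinite future as $\epsilon\to0$, because the quantity then lies between $M_f$ and each $M_B(u_1)$. Either form in (1) can thus hold as $\epsilon\to0$ only with $\nu=2$. The larger values found numerically should be read as effective exponents over a finite range.

### D. The absorbed fraction

By (14) and (18), $K/E$ is the limit of the true absorbed fraction $M_{\rm abs}/(M_B(0)-M_0)$. We now bound it without solving any evolution equation.

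Let $\chi(r)$ be the static solution of (12) that is regular at the horizon, with $\chi(2M_0)=1$. It is the polynomial

$$
\chi=\Big(\frac r{2M_0}\Big)^3{}_2F_1\Big(2-\ell,\ \ell+3;\ 1;\ 1-\frac r{2M_0}\Big)
$$

of degree $\ell+1$. It is increasing because $W>0$. On the initial cone define

$$
E_\ell(R)=\frac12\int_{2M_0}^Rf\chi^2\big[(\psi/\chi)_{,r}\big]^2dr. \tag{20}
$$

The integrand equals $f\psi_{,r}^2+W\psi^2-(f\psi^2\chi_{,r}/\chi)_{,r}$. Hence $E_\ell(R)$ increases to $E_\ell$ as $R\to\infty$.

**Theorem 2.** *For every mode and every $R>2M_0$,*

$$
K_\ell\ \ge\ \frac{4E_\ell(R)}{\big(\chi(R)+1/\chi(R)\big)^2}. \tag{21}
$$

*If $h^{(1)}$ has multipole order $\ell$ and vanishes for $r\ge R$, then*

$$
K/E\ge C_\ell^{-1}(M_0/R)^{2\ell+2},
$$

*where $C_\ell$ depends only on $\ell$ and one may take $C_2=1$. The power is optimal: for every $R\ge8M_0$ there are polarized axisymmetric data of this kind with $K/E\le C'_\ell(M_0/R)^{2\ell+2}$.*

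*Proof.* Use $(u,v)$ as coordinates, so that (12) reads $4\psi_{,uv}+fW\psi=0$. Put $\vartheta=\ln\chi$, and let a prime denote $d/dr_*$. Then $\vartheta''+\vartheta'^2=fW$ and $\vartheta'\ge0$. The fields

$$
\phi_+=\psi_{,v}-\tfrac12\vartheta'\psi,\qquad \phi_-=\psi_{,u}+\tfrac12\vartheta'\psi
$$

satisfy

$$
\phi_{+,u}=-\tfrac12\vartheta'\phi_-,\qquad \phi_{-,v}=\tfrac12\vartheta'\phi_+,\qquad (\phi_+^2)_{,u}+(\phi_-^2)_{,v}=0. \tag{22}
$$

On the past horizon $\phi_-=0$, and on the future horizon $\phi_+=\psi_{,v}$.

Let $v_R=2r_*(R)$. For $y\le r_*(R)$ define

$$
I_+(y)^2=\int_{-\infty}^{v_R}\phi_+^2\big(\max(0,v-2y),\,v\big)\,dv,\qquad
I_-(y)^2=\int_0^\infty\phi_-^2\big(u,\,\min(v_R,u+2y)\big)\,du .
$$

These are bounded functions of $y$, since $\psi$ is smooth up to both horizons. Integrating the conservation law in (22) over $\{u\ge0,\ v\le v_R,\ r_*\le y\}$ gives $I_+^2\le K_\ell+I_-^2$.

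Next, integrate the second equation in (22) along outgoing rays from the past horizon, and apply Minkowski's inequality. This gives

$$
I_-(y)\le\int_{-\infty}^y\vartheta'I_+\,dy'\le\int_{-\infty}^y\vartheta'\sqrt{K_\ell+I_-^2}\;dy'.
$$

Call the last integral $J$. Then $J'\le\vartheta'\sqrt{K_\ell+J^2}$, and both $J$ and $\vartheta$ vanish at $y=-\infty$. Therefore

$$
I_-\le\sqrt{K_\ell}\,\sinh\vartheta,\qquad I_+\le\sqrt{K_\ell}\,\cosh\vartheta .
$$

If $K_\ell=0$, replace it by a positive number and let that number tend to zero. At $y=r_*(R)$ we have $I_+^2=E_\ell(R)$, which proves (21). In particular, $K_\ell=0$ forces $E_\ell=0$, so the mode vanishes.

Suppose now that $g=0$ for $r\ge R$, so that $\psi\propto1/r$ there. For $\ell=2$, the integrand of (20) is then proportional to $f/r^4$. Since

$$
\int_{2R}^\infty\frac f{r^4}\,dr\le\frac1{24R^3},\qquad \int_R^\infty\frac f{r^4}\,dr\ge\frac1{12R^3},
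$$

we have $E_2(2R)\ge E_2/2$. Also $\chi(2R)=(R/M_0)^3\ge8$. Applying (21) at $2R$ gives $K_2\ge(M_0/R)^6E_2$.

For general $\ell$, the integrand is comparable to a multiple of $f/r^4$, with constants depending only on $\ell$. The same argument works at a larger multiple of $R$. Optimality is proved in Appendix B. ∎

### E. Narrow pulses of any amplitude

We now drop the assumption that $\epsilon$ is small. Fix $R>2M_0$, and take

$$
h=q\,\exp\!\Big[\epsilon\sqrt\delta\;H\Big(\frac{r-R}{\delta},x^A\Big)\Big]. \tag{23}
$$

Here $H(z,x^A)$ is smooth, symmetric and trace-free, and is supported in $0\le z\le1$. The factor $\sqrt\delta$ keeps the energy finite as the width $\delta$ tends to zero. With norms now taken on the unit sphere, define

$$
B=\frac{\epsilon^2R}{16}\int_0^1|H_{,z}|^2dz,\qquad m=M_0+\Big(\frac R2-M_0\Big)\big(1-e^{-2B}\big). \tag{24}
$$

Both are functions of the angles.

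**Theorem 3.** *The following holds as $\delta\to0$, uniformly for bounded $\epsilon$. The solution contains a trapped surface $S$ with*

$$
\sqrt{|S|/16\pi}\ge\langle m^{2/3}\rangle^{3/2}-o(1).
$$

*If the solution settles, then*

$$
\big\langle m^{2/3}\big\rangle^{3/2}-o(1)\ \le\ M_f\ \le\ \langle m\rangle+\frac{2R}3\big\langle|DB|^2\big\rangle+o(1). \tag{25}
$$

*Proof.* By Eqs. (3) and (4), $\beta$ rises across the pulse from $0$ to $B+O(\sqrt\delta)$, and $r^2\zeta_A$ from $0$ to $2R^2D_AB+O(\sqrt\delta)$. Both are constant along the rays afterwards. The integral in (8) has three parts:

- The region $r<R$ contributes $(R-2M_0)\langle1-e^{-2B}\rangle+O(\sqrt\delta)$.
- The pulse contributes $O(\delta)$, because the integrand is bounded there.
- The region $r>R+\delta$ contributes $\frac43R\langle|DB|^2\rangle+O(\sqrt\delta)$.

So $M_B(0)$ is the right-hand side of (25).

For the lower bound, apply (c) with $\mathcal N_0$ the ingoing Schwarzschild cone from $r=R$ down to $r=M_0$. Choose the slab wide enough to contain the pulse on every ray. Label the spheres of $\mathcal N_\delta$ by the radius $r$ of the corresponding spheres of $\mathcal N_0$. Up to $o(1)$, they are round and have zero torsion $\varpi$, and the affine generator $-\partial_r$ has expansion $\underline\Theta=-2/r$.

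Normalize the outgoing null normal to have scalar product $-1$ with $-\partial_r$. Its expansion obeys the vacuum equation

$$
-\Theta_{,r}+\underline\Theta\,\Theta=-\mathcal K_r+{\rm div}\,\varpi+|\varpi|^2,
$$

where $\mathcal K_r$ is the Gauss curvature of the sphere. Hence $(r^2\Theta)_{,r}=1+o(1)$.

On the initial cone this normal is $\frac12f(R)e^{-2\beta}\partial_r$, so $R^2\Theta=(R-2M_0)e^{-2B}+o(1)$ at the first sphere. Therefore $r^2\Theta=r-2m+o(1)$ on $\mathcal N_\delta$.

Now pass from these spheres to a graph $r=\rho(x^A)$. The change in $\Theta$ depends only on the intrinsic geometry of $\mathcal N_\delta$ and on the torsion. Up to $o(1)$ it is therefore the Schwarzschild expression $-\rho^{-1}\Delta\ln\rho$. As in Ref. [14], we obtain

$$
\rho^2\Theta=\rho\,(1-\Delta\ln\rho)-2m+o(1). \tag{26}
$$

Take $0<\eta<M_0/2$ and solve

$$
1-\Delta\ln\rho=\frac{2(m-\eta)}{\rho}.
$$

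The constants $2\min(m-\eta)$ and $2\max(m-\eta)$ are a subsolution and a supersolution. So a smooth solution exists between them, and $M_0<\rho<R$. By (26), its graph $S$ is trapped for small $\delta$.

Averaging the equation gives $\langle2(m-\eta)/\rho\rangle=1$. Hölder's inequality then gives

$$
\big\langle[2(m-\eta)]^{2/3}\big\rangle\le\Big\langle\frac{2(m-\eta)}\rho\Big\rangle^{2/3}\langle\rho^2\rangle^{1/3}=\langle\rho^2\rangle^{1/3}.
$$

Since $|S|=4\pi\langle\rho^2\rangle+o(1)$ and $\eta$ is arbitrary, the area bound follows. The Lemma, with $\mathcal N=\mathcal N_\delta$, gives (25). ∎

For small $\epsilon$, both ends of (25) equal $M_0+(R-2M_0)\langle B\rangle+O(\epsilon^4)$ in the narrow limit. For large $\epsilon$, the lower bound tends to $R/2$ if $B>0$ almost everywhere.

The bounds can be made to meet at finite amplitude within the polarized class of Ref. [1]. Take $\gamma=\epsilon\sqrt\delta\,G(z)F(\theta)$. Then $2B=\kappa\epsilon^2F^2$, with $\kappa=R\int G_{,z}^2dz$.

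Regularity forces $F$ to vanish on the axis, but this can be arranged at arbitrarily small cost. Let $F=0$ within an angle $\varrho^2$ of the poles and $F=1$ beyond the angle $\varrho$. In between, let $F$ be a smoothed linear function of the logarithm of the angle. As $\varrho\to0$, we have $F\to1$ almost everywhere and $\langle|DF|^2\rangle=O(1/|\ln\varrho|)\to0$. Letting first $\delta\to0$ and then $\varrho\to0$ in (25), we find

$$
M_{\rm abs}\ \longrightarrow\ \Big(\frac R2-M_0\Big)\big(1-e^{-\kappa\epsilon^2}\big), \tag{27}
$$

uniformly for bounded $\epsilon$.

The constant $\kappa$ is arbitrary, so saturation can occur within any prescribed range of amplitudes. Reference [1] assumes that all solutions end as black holes. Under that assumption, (27) shows that neither form in (1) is universal. Equation (27) is the limit $\mu\to\infty$ of the second form, with $\nu=2$ and $\alpha\mu$ fixed, whereas the fit gave $\mu\approx1.01$.

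## V. Final considerations

The absorbed mass has one universal feature at small amplitude: it is quadratic in $\epsilon$ with a strictly positive coefficient. The coefficient depends on the data through Eq. (19), and the least possible absorbed fraction has the order $(M_0/R)^{2\ell+2}$. At finite amplitude the shape of the law also depends on the data, as the exponential law (27) shows.

Theorem 1 needs no assumption on the end state for axisymmetric waves, and Theorem 2 needs none at all. Without symmetry, settling is what the Kerr stability theorems [12] provide. They are formulated for other classes of data, however, and we have not carried out the translation. In Theorem 3 the trapped surface and the Bondi mass are unconditional, while the bounds on $M_f$ assume settling.

We have not obtained a rate for the remainder in (18). For strong anisotropic pulses the upper bound in (25) grows like $\epsilon^4$ while the lower bound saturates, and the true behavior between them remains open. We have also not treated the reflecting barrier of Ref. [1].

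## Appendix A: The field equations and their linearization

Besides Eq. (3), the standard hypersurface equations [4] are

$$
Q_{A,r}=2r^4\big(r^{-2}D_A\beta\big)_{,r}-r^2D^B(h_{AB,r}), \tag{A1}
$$

$$
V_{,r}=e^{2\beta}\Big(\mathcal K-D^AD_A\beta-|D\beta|^2-\frac{|Q|^2}{4r^4}\Big)+\frac1{2r^2}D_A(r^4U^A)_{,r}. \tag{A2}
$$

Equation (A1) gives (4). Subtracting $(r^2D_AU^A)_{,r}$ from (A2) turns its last term into $-D^A(e^{2\beta}Q_A)/2r^2$, which gives (5).

At first order $\beta=0$. Write $U^{(1)}_A=\sum aZ_A$ and $Q^{(1)}_A=\sum pZ_A$. The definition of $Q_A$, Eq. (A1) and the linearized evolution equation [4,24] become

$$
p=r^4a_{,r},\qquad p_{,r}=2nr^2g_{,r},\qquad 4r(rg)_{,ur}=\big(2r^2fg_{,r}-r^2a\big)_{,r}. \tag{A3}
$$

Thus $\psi=\sqrt{L/4n}\;p/r$. Divide the last equation by $r$ and differentiate it in $r$. Using

$$
(rg)_{,rr}=\frac{p_{,rr}}{2nr},\qquad \Big[\frac{(r^2a)_{,r}}r\Big]_{,r}=\frac{(p/r)_{,r}}{r^2},
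$$

we find

$$
\partial_r\Big\{r^2\big[2\psi_{,ur}-(f\psi_{,r})_{,r}+W\psi\big]\Big\}=0 .
$$

At $r=2M_0$, Eqs. (6) and (A3) give $\psi=0$ and $2g_{,ur}=f_{,r}\,g_{,r}$. The bracket vanishes there, and hence everywhere. This proves (12).

To find the news, expand $g=g_\infty(u)+c(u)/r+\dots$, with $g_\infty(0)=0$. Equations (A3) give

$$
\psi_\infty=-\sqrt{Ln}\,c,\qquad ng_\infty=\int\frac p{r^3}\,dr,\qquad a_\infty=\int\frac p{r^4}\,dr=-2\dot g_\infty .
$$

Integrating (12) from the horizon to infinity then yields

$$
\dot c=\frac{3M_0}n\,\dot g_\infty+\frac L4\,g_\infty. \tag{A4}
$$

An inertial frame has $g_\infty=a_\infty=0$ and $\beta=0$ at infinity. Write the news in that frame as $N^{(1)}_{AB}=\sum4NZ_{AB}$.

For odd parity, the frame is reached by the divergence-free vector $-2g_\infty Z^A\partial_A$. This leaves $c$ unchanged, so $N=\dot c$.

For even parity, use the vector

$$
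\xi^u=\xi_0(u)Y,\qquad \xi^A=\big(\xi_1(u)-\xi_0/r\big)D^AY,\qquad \xi^r=-\tfrac r2D_A\xi^A .
$$

It preserves the form (2). It changes $g$ by $\frac12(\xi_1-\xi_0/r)$, $a_\infty$ by $-\dot\xi_1$, and $\beta$ by $\frac12(\dot\xi_0+\frac L2\xi_1)Y$. So we need $\xi_1=-2g_\infty$ and $\dot\xi_0=Lg_\infty$. This gives $N=\dot c-\frac L2g_\infty$, a form of Chandrasekhar's relation between the two parities [25]. By (A4),

$$
\dot c^2-N^2=\frac{3M_0L}{2n}\,\frac{d}{du}\,g_\infty^2 .
$$

By (13), $\dot c$ is square integrable. By (A4), $g_\infty$ is the convolution of $\dot c$ with a decaying exponential, so it tends to zero. Hence, for both parities,

$$
Ln\int_0^\infty N^2du=Ln\int_0^\infty\dot c^2\,du=\int_0^\infty\dot\psi_\infty^2\,du .
$$

Since $\frac18\langle|N^{(1)}|^2\rangle=\sum LnN^2$, this is the identity used in Section IV A.

## Appendix B: Spectral representation and optimality

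For ${\rm Re}\,s\ge0$ and $s\ne0$, define $j_s$ and $T$ by

$$
j_s(r_*)=1+\int_{r_*}^\infty\frac{1-e^{-2s(y-r_*)}}{2s}\,(fWj_s)(y)\,dy,\qquad
\frac1{T(s)}=1+\frac1{2s}\int_{-\infty}^\infty fWj_s\,dy .
$$

Iteration gives

$$
|j_s|\le\exp\Big(|s|^{-1}\int_r^\infty W\,dr\Big). \tag{B1}
$$

The function $\tilde\psi=e^{-sv}j_s$ solves (12). For ${\rm Re}\,s>0$, $j_s$ tends to $1/T(s)$ at the horizon.

In the coordinates $(u,v)$ we have $(\tilde\psi\psi_{,v})_{,u}=(\tilde\psi_{,u}\psi)_{,v}$. Take $0<{\rm Re}\,s<1/4M_0$. The boundary terms at $v=\pm\infty$ vanish, because $\psi$ is bounded on each cone and is $O(e^{v/4M_0})$ near the past horizon. So $\int\tilde\psi\psi_{,v}\,dv$ is independent of $u$. Letting $u\to\infty$, with the energy bound controlling large $v$, gives

$$
\frac1{T(s)}\int_{\tau=0}e^{-sv}\psi_{,v}\,dv=\int_{2M_0}^\infty\Phi_s\,\psi_{,r}(0,r)\,dr,\qquad \Phi_s=e^{-2sr_*}j_s .
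$$

Letting $s\to i\omega$ and using Plancherel's theorem gives (19).

It remains to construct the data for the last statement of Theorem 2. Below, $C$ denotes constants depending only on $\ell$. The low-frequency behavior of the transmission amplitude [26], together with $|T(i\omega)|\le1$, gives

$$
|T(i\omega)|\le C|M_0\omega|^{\ell+1}.
$$

Let $R\ge8M_0$ and $R/2\le r\le R$. If $|\omega|R\ge1$, then $|j_{i\omega}|\le C$ by (B1).

If $|\omega|R<1$, form $\phi_\pm$ from $\tilde\psi$. At the radius $1/|\omega|$, (B1) and the integral equation give $|\phi_+|+|\phi_-|\le C|\omega|$. By (22), this sum grows inward by at most the ratio of the values of $\chi$, which is at most $C|\omega R|^{-\ell-1}$. Finally, $\phi_++\phi_-=-i\omega\tilde\psi$.

In both cases, therefore,

$$
|T(i\omega)\,j_{i\omega}|\le C\,(M_0/R)^{\ell+1}\,(1+|\omega|R)^{\ell+1}. \tag{B2}
$$

Take the initial value $\psi_0(r)=\Psi(r/R)$, with $\Psi$ smooth and supported in $(\frac12,1)$. Define $\psi_{k+1}$ by

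$$
\psi_{k+1,r}=(f\psi_{k,r})_{,r}-W\psi_k,\qquad \psi_{k+1}(2M_0)=0 .
$$

Impose $\int\psi_0\,r^{-2}dr=0$, so that the corresponding $g$ vanishes for $r\ge R$. Impose also $\int W\psi_k\,dr=0$ for $0\le k\le\ell$, so that $\psi_1,\dots,\psi_{\ell+1}$ are supported in $[R/2,R]$. These are $\ell+2$ linear conditions. They can be met by a unit vector $\Psi$ in a fixed normed space of dimension $\ell+3$. Scaling then gives

$$
\int|\psi_{k,r}|\,dr\le CR^{-k}\quad(k\le\ell+2),\qquad E_\ell\ge\frac1{CR}.
$$

The function $\Phi_s$ satisfies $(f\Phi_{s,r})_{,r}-W\Phi_s=-2s\Phi_{s,r}$. Integration by parts gives

$$
\int\Phi_s\,\psi_{k+1,r}\,dr=2s\int\Phi_s\,\psi_{k,r}\,dr\qquad(k\le\ell+1).
$$

We use this identity $\ell+2$ times when $|\omega|R\ge1$, and not at all otherwise. With (B2), Eq. (19) gives

$$
K_\ell\le C\Big(\frac{M_0}R\Big)^{2\ell+2}\int_{-\infty}^\infty\frac{d\omega}{(1+|\omega|R)^2}\le C'_\ell\Big(\frac{M_0}R\Big)^{2\ell+2}E_\ell .
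$$

Choosing the even axisymmetric harmonic makes these data polarized.
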